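\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{\ref{#1}}\innerrestated}
  {\endinnerrestated}

\title{The Complexity of Monotone Avoider-Enforcer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an Avoider-Enforcer game two players take turns claiming vertices of a hypergraph, and Avoider loses if he ends up owning an edge. There are two standard sets of rules: a move consists of exactly one vertex under the {\em strict} rules, and of at least one vertex under the {\em monotone} rules. The strict game is known to be PSPACE-complete, even when every edge has six vertices. Miltzow and Stojakovi\'c conjectured that the monotone game is PSPACE-complete too. We prove their conjecture, using only edges of logarithmic size. We then show that edges of bounded size do not suffice unless $\mathrm{P}=\mathrm{PSPACE}$: the monotone game is fixed-parameter tractable in the size of the largest edge. The two sets of rules are thus equally hard in general, but behave very differently on hypergraphs of bounded rank.
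\end{abstract}

\section{Introduction}\label{sec:intro}

Avoider-Enforcer games are the mis\`ere counterpart of Maker-Breaker games (Lu 1991; Hefetz, Krivelevich and Szab\'o 2007). Under the original, strict rules, each move consists of a prescribed number of vertices. The outcome can then hinge on parity and divisibility, and this led Hefetz, Krivelevich, Stojakovi\'c and Szab\'o (2010) to introduce the monotone rules, under which the prescribed number is only a minimum. Both versions have since been studied extensively.

Maker-Breaker games have long been known to be PSPACE-complete (Schaefer 1978). The corresponding result for strict Avoider-Enforcer games is recent: Miltzow and Stojakovi\'c (2022) proved NP-hardness, and Gledel and Oijid (2023) proved PSPACE-completeness. Miltzow and Stojakovi\'c pointed out that this left the monotone game as the one type of Avoider-Enforcer game with no hardness proof, and they conjectured that it is also PSPACE-complete. To our knowledge, not even NP-hardness has been established since.

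This paper proves two results about the unbiased monotone game. The first confirms the conjecture: deciding the winner is PSPACE-complete, whichever player starts, even on hypergraphs with $N$ vertices whose edges have at most $\log_2 N+7$ vertices. The second shows why the edges have to grow: if every edge has at most $r$ vertices, then the winner can be found in time $f(r)$ times a fixed polynomial in the size of the input. The only outside result that our proofs use is the theorem of Gledel and Oijid.

\section{Two Sets of Rules}\label{sec:rules}

We begin by defining the games, and then illustrate how the two sets of rules differ.

\subsection{Avoider-Enforcer Games}

A {\em hypergraph} $\mathcal{H}=(V,\mathcal{E})$ consists of a finite set $V$ of vertices and a family $\mathcal{E}$ of nonempty subsets of $V$, called edges. As an input, it is given by listing its vertices and edges. Its {\em rank} is the size of its largest edge. A vertex is {\em isolated} if it lies in no edge. For $B\subseteq V$, we write $\mathcal{H}[B]$ for the hypergraph on $B$ whose edges are the members of $\mathcal{E}$ contained in $B$.

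Two players, Avoider (he) and Enforcer (she), alternately claim {\em free}, that is, previously unclaimed, vertices until none remain. Enforcer wins if the set owned by Avoider contains an edge, and Avoider wins otherwise. The legal moves are given by one of two rules:\\
\indent (i) {\tt Strict.} A move claims exactly one free vertex.\\
\indent (ii) {\tt Monotone.} A move claims any nonempty set of free vertices.\\
We say that a player {\em wins} a hypergraph, or a position, if that player has a winning strategy there. The first move of a game is its {\em opening}.

\subsection{The Strict Rules}

Our reduction starts from the following result.

\begin{theorem}[Gledel and Oijid 2023]\label{thm:strict}
It is PSPACE-complete to decide whether Avoider, moving first, wins the strict game on a given hypergraph. This holds even for hypergraphs of rank at most $6$.
\end{theorem}

\subsection{The Monotone Rules}\label{sec:monotone}

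The freedom to claim several vertices can reverse the outcome in either direction.

Suppose first that there are three vertices $x,y,z$ and two edges $\{x,z\}$ and $\{y,z\}$, and that Avoider starts. Under the strict rules he loses, because Enforcer claims $x$ or $y$ and he is left with the other two vertices. Under the monotone rules he claims $x$ and $y$ together, and Enforcer must claim $z$.

Suppose instead that the hypergraph consists of three disjoint pairs, and that Enforcer starts. Under the strict rules Avoider wins by always replying in the pair where she has just played. Under the monotone rules she opens with an entire pair. Avoider must now claim a vertex of some other pair. If he has not already lost, she claims every free vertex except its partner, which he is then forced to take.

\section{Hypergraphs of Logarithmic Rank}\label{sec:hard}

In this section we reduce the strict game to the monotone game. Hypergraphs of bounded rank are treated in Section~\ref{sec:bounded}.

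\subsection{Blocs of Vertices}

The examples above show what a reduction has to prevent. Enforcer can erase, in one move, every part of a construction that is not to her advantage. Avoider can claim, in one move, every vertex that she could safely have played. So we need a game in which neither player can afford to be greedy.

Disjoint edges provide one. Take $2^{k-1}$ disjoint edges of size $k$, which we call {\em blocs}, and let Avoider start. Whenever he claims a vertex in a new bloc, Enforcer can claim the whole of another new bloc. This halves the number of blocs and shortens the survivors by one vertex. Repeating the process, she finally leaves Avoider with the last free vertex of the last bloc. With one bloc fewer, he would have won. Notice that, in the first phase of this process, the players are alternately selecting one bloc each. In effect, they are playing a strict game whose vertices are the blocs.

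We make the result of that strict game matter. We remove two blocs and add a {\em bonus} set of $k-1$ vertices, which is worth exactly two blocs. The edges are arranged so that the bonus counts only if the blocs selected by Avoider contain an edge of a given strict instance. Enforcer then has nothing to spare, and any departure from strict play costs her the game. Avoider can depart from strict play, but after $O(k)$ departures he has conceded so much that Enforcer no longer needs the bonus. We absorb these departures by using $O(k)$ copies of the strict instance.

\subsection{How Hard Is the Monotone Game?}

This construction settles the conjecture. (All proofs are given in the appendix.)

\begin{theorem}\label{thm:hard}
Deciding the winner of the monotone Avoider-Enforcer game is PSPACE-complete, whichever player starts. This holds even for hypergraphs with $N$ vertices and rank at most $\log_2N+7$.
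\end{theorem}

\section{Hypergraphs of Bounded Rank}\label{sec:bounded}

In view of Theorem~\ref{thm:strict}, one might expect a more economical reduction to bring the rank in Theorem~\ref{thm:hard} down to a constant. The halving process is the obstacle.

\subsection{Cores and Petals}

A {\em sunflower} with {\em core} $U$ is a family of edges that properly contain $U$ and whose {\em petals} $e\setminus U$ are pairwise disjoint. If the rank is bounded and a sunflower is large enough, then Enforcer can use the halving process to make Avoider claim a whole petal. From then on the core is as dangerous to him as an edge. She can do this for several sunflowers at once, and she can spend surplus petals as waiting moves.

We will find a bounded number of sets, each an edge or the core of a large sunflower, such that every edge contains one of them. Let $K$ be their union. Whatever harm the vertices outside $K$ can do to Avoider, Enforcer is able to inflict on him anyway. He may therefore claim all of them in his opening, and what remains is a game of bounded size.

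\subsection{When Is the Monotone Game Tractable?}

\begin{theorem}\label{thm:fpt}
There is a computable function $f$ such that the winner of the monotone Avoider-Enforcer game on a hypergraph $(V,\mathcal{E})$ of rank at most $r$ can be decided in time $f(r)\cdot(|V|+|\mathcal{E}|)^{O(1)}$, whichever player starts. The exponent does not depend on $r$.
\end{theorem}

By Theorem~\ref{thm:hard}, the function $f$ cannot be $2^{O(r)}$ unless $\mathrm{P}=\mathrm{PSPACE}$. By Theorem~\ref{thm:strict}, and under the same proviso, no function $f$ at all would work for the strict game.

\section{Conclusion}\label{sec:conc}

The monotone Avoider-Enforcer game is PSPACE-complete, as Miltzow and Stojakovi\'c conjectured, and logarithmic rank is enough for this. At every fixed rank, however, it can be solved in polynomial time. Two questions remain. The function $f$ that our proof provides grows extremely quickly, so we have not located the rank at which hardness begins. And we have treated only the unbiased game. Its hardness implies hardness when the biases are part of the input, but we have not considered other fixed biases.

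\section{Appendix of Proofs}\label{sec:appendix}

\subsection*{Proofs for Section~\ref{sec:hard}}

\begin{restated}{thm:hard}
Deciding the winner of the monotone Avoider-Enforcer game is PSPACE-complete, whichever player starts. This holds even for hypergraphs with $N$ vertices and rank at most $\log_2N+7$.
\end{restated}

We first prepare the strict instance. The next three lemmas use familiar arguments about who moves last; see Galliot, Gledel and Parreau (2025) for a systematic treatment. We give the short proofs.

\begin{lemma}\label{lem:phantom}
Consider a position of the strict game with an even number of free vertices. A player who wins it moving second also wins it moving first.
\end{lemma}
\begin{proof}
The player pretends that the opponent has just claimed some free vertex, the {\em phantom}, and follows the winning strategy for moving second. Whenever the opponent really claims the phantom, the player chooses a new phantom, if a free vertex remains, and treats it as the opponent's move. The opponent has the last move of the real game, and so eventually claims the last phantom. Hence the real and the pretended game end with the same partition of the vertices.
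\end{proof}

\begin{lemma}\label{lem:odd}
It is PSPACE-hard to decide whether Avoider, moving first, wins the strict game on a hypergraph $\mathcal{G}$ of rank at most $7$ with an odd number of vertices.
\end{lemma}
\begin{proof}
Take an instance $\mathcal{G}_0$ from Theorem~\ref{thm:strict}. If it has an odd number of vertices, put $\mathcal{G}=\mathcal{G}_0$. Otherwise form $\mathcal{G}$ by adding one new vertex $z$ to every edge. (In the language of voting games, $z$ is an added blocker; see Felsenthal and Machover 1998.)

If Avoider wins $\mathcal{G}_0$, he plays the same strategy in $\mathcal{G}$. Either Enforcer claims $z$ at some point, after which he cannot lose, or he claims $z$ last and owns no edge of $\mathcal{G}_0$.

If Enforcer wins $\mathcal{G}_0$, she plays the same strategy in $\mathcal{G}$ and never claims $z$. When Avoider claims $z$, an even number of vertices of $\mathcal{G}_0$ are free, and she wins that position of $\mathcal{G}_0$ moving second. By Lemma~\ref{lem:phantom} she also wins it moving first. So Avoider ends up owning $z$ and an edge of $\mathcal{G}_0$.
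\end{proof}

\begin{lemma}\label{lem:copies}
Let $\mathcal{G}$ have an odd number of vertices. Let $\Gamma$ be the disjoint union of $M$ copies of $\mathcal{G}$ and at least $M$ additional isolated vertices, and suppose that $\Gamma$ has an even number of vertices. If Avoider wins the strict game on $\mathcal{G}$ moving first, then he wins the strict game on $\Gamma$ moving first.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:phantom} it is enough to show that he wins $\Gamma$ moving second. Group each copy of $\mathcal{G}$ with one of the additional vertices, and group the remaining additional vertices in pairs. Every group has even size, so he can always reply in the group where Enforcer has just played.

Consider a group formed by a copy of $\mathcal{G}$ and an additional vertex $u$, and let $x$ be Enforcer's first move in it. If $x=u$, he follows his winning strategy for $\mathcal{G}$. If $x\neq u$, he follows that strategy with $u$ standing in for $x$. In both cases the vertices that he really owns in the copy are among those that the strategy gives him, so they contain no edge.
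\end{proof}

We now turn to the monotone game. Fix an integer $k\geq2$ and put $\theta=2^{k-1}$. Suppose that we are given pairwise disjoint sets of at most $k$ vertices each, called {\em boxes}. A set of vertices is {\em live} if Enforcer owns none of it. A live box with $j$ free vertices has {\em weight} $2^{k-j}$, and any other box has weight $0$. Thus each vertex that Avoider claims in a live box doubles its weight, and a box that he owns entirely has weight $2\theta$. Let $\Pi$ be the total weight of the boxes.

This is the potential of Erd\H{o}s and Selfridge (1973), which Lu (1991) applied to avoidance games. Games on disjoint edges were studied by Ferber, Krivelevich and Naor (2013). We need the following exact form of the threshold.

\begin{lemma}\label{lem:boxes}
Consider a position of the monotone game.
\begin{enumerate}
\item[(a)] Suppose that every live edge contains a box, that it is Avoider's turn, and that $\Pi<\theta$. Then Avoider wins.
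\item[(b)] Suppose that every live box, together with the vertices Avoider already owns, contains an edge, that Avoider has just moved, and that $\Pi>\theta$. Then Enforcer wins.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Avoider keeps $\Pi<\theta$ at each of his turns, without ever completing a box. If some free vertices lie outside the live boxes, he claims them. This does not change $\Pi$, and Enforcer's reply cannot increase it. Otherwise he claims one vertex in a live box of least weight $w$. Since $w<\theta$, this box had at least two free vertices, so it is not completed and the game continues. His move raises $\Pi$ by $w$. Enforcer must now play in a live box, which lowers $\Pi$ by at least $w$.

(b) If Avoider owns a whole box, he has lost. Otherwise the weights of the live boxes are powers of two, each at most $\theta$. The least of them, $w$, therefore divides both $\Pi$ and $\theta$, and so $\Pi-w\geq\theta$. Enforcer claims the free vertices of one box of weight $w$, together with all free vertices outside the live boxes. Now $\Pi\geq\theta$, so free vertices remain, and all of them lie in live boxes. Avoider's next move restores $\Pi>\theta$. As the game is finite, he eventually completes a box.
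\end{proof}

We can now describe the reduction. Let $\mathcal{G}$ be as in Lemma~\ref{lem:odd}, with $n$ vertices. Let $k$ be the least positive integer with
\[
2^{k-1}-2\ \geq\ (4k+1)(n+1),
\]
and put $\theta=2^{k-1}$ and $M=4k+1$. Then $k=O(\log n)$ and $\theta=O(n\log n)$. Let $\Gamma$ consist of $M$ disjoint copies of $\mathcal{G}$ and enough isolated vertices to make $\theta-2$ vertices in all. Lemma~\ref{lem:copies} applies to $\Gamma$.

For each vertex $v$ of $\Gamma$ take a {\em bloc} $B_v$ of $k$ vertices. Take also a {\em bonus} $T$ of $k-1$ vertices. These sets are pairwise disjoint, and their union is the vertex set of a hypergraph $\mathcal{H}$ with two kinds of edges:
\begin{enumerate}
\item[{\sc (e-1)}] each bloc $B_v$;
\item[{\sc (e-2)}] each set $T\cup\{x_v: v\in e\}$, where $e$ is an edge of $\Gamma$ and $x_v\in B_v$ for all $v\in e$.
\end{enumerate}
Each edge of $\Gamma$ gives at most $k^7$ edges of type {\sc (e-2)}, so $\mathcal{H}$ can be constructed in polynomial time. It has $N\geq\theta$ vertices, and its rank is at most $k+6\leq\log_2N+7$.

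Unless stated otherwise, the boxes are the blocs and the bonus. Every edge of $\mathcal{H}$ contains a box. Let $W$ be the total weight of the blocs alone. Initially each bloc has weight $1$ and the bonus has weight $2$, so
\[
W=\theta-2\qquad\text{and}\qquad\Pi=\theta.
\]
A bloc is {\em untouched} if all of its vertices are free, and {\em touched} if Avoider owns one of them. The untouched blocs are the only boxes of weight $1$.

\begin{lemma}\label{lem:avoider}
If Avoider wins the strict game on $\mathcal{G}$ moving first, then he wins the monotone game on $\mathcal{H}$ moving first.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:copies} he wins the strict game on $\Gamma$ moving first. He simulates that game. At each of his turns during the simulation, $\Pi=\theta$, every free vertex lies in a live box, the bonus is entirely free, and the untouched blocs correspond to the free vertices of $\Gamma$.

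When his strategy calls for $v$, he claims one vertex of $B_v$, so that $\Pi=\theta+1$. Enforcer's reply lowers $\Pi$ by at least $1$, and by exactly $1$ only if it lies within a single untouched bloc. There are three cases.

(i) She lowers $\Pi$ by at least $2$. Then $\Pi<\theta$, and he wins by Lemma~\ref{lem:boxes}(a).

(ii) She claims a proper subset of an untouched bloc. He claims the rest of that bloc, which leaves $\Pi=\theta$. The bonus is still free, and every free vertex again lies in a live box. So her next move makes $\Pi<\theta$, and he wins by Lemma~\ref{lem:boxes}(a).

(iii) She claims exactly one untouched bloc $B_u$. He records $u$ as her move in $\Gamma$, and the simulation continues.

Suppose that case (iii) always occurs. Since $\Gamma$ has an even number of vertices, the simulated game ends with a move by Enforcer. Avoider has won it, so every edge of $\Gamma$ has a vertex whose entire bloc belongs to Enforcer. Hence no edge of type {\sc (e-2)} is live. It is Avoider's turn and $W=\theta-2$, so he wins by Lemma~\ref{lem:boxes}(a), with the blocs alone as boxes.
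\end{proof}

\begin{lemma}\label{lem:enforcer}
If Enforcer wins the strict game on $\mathcal{G}$ moving second, then she wins the monotone game on $\mathcal{H}$ moving second.
\end{lemma}
\begin{proof}
Let $\sigma$ be her winning strategy for $\mathcal{G}$. She plays a first phase, which ends as soon as one of the following holds after a move by Avoider:
\begin{enumerate}
\item[{\sc (s-1)}] $W>\theta$;
\item[{\sc (s-2)}] for some edge $e$ of $\Gamma$, the bloc $B_v$ is touched for every $v\in e$.
\end{enumerate}
Each of her moves in this phase will consist of exactly one untouched bloc. Consequently every free vertex lies in a live box, each move by Avoider raises $\Pi$ by at least $1$, and each of her moves lowers it by exactly $1$. So $\Pi>\theta$ after every move by Avoider.

If the phase ends with {\sc (s-1)}, she wins by Lemma~\ref{lem:boxes}(b), with the blocs alone as boxes. If it ends with {\sc (s-2)}, then the bonus together with Avoider's vertices contains an edge of type {\sc (e-2)}, and she wins by Lemma~\ref{lem:boxes}(b), with all the boxes. It therefore suffices to show that, while the phase lasts, she can always claim an untouched bloc and leave another one. The game cannot then finish before the phase does.

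She classifies each copy of $\mathcal{G}$ as {\em intact} or {\em spoiled}. Initially all are intact. At each of Avoider's turns, an intact copy will record an unfinished strict game in which she has followed $\sigma$ and he is to move. His vertices in that game correspond to touched blocs, hers to blocs that she owns, and the free ones to untouched blocs. In particular, the copy has an odd number of untouched blocs. An untouched bloc that does not belong to an intact copy is {\em spare}.

Call a move by Avoider {\em regular} if it consists of a single vertex of an untouched bloc, and {\em irregular} otherwise. If his move does not end the phase, she replies as follows.

(i) Suppose that the move is regular and lies in an intact copy. It was not the last move of the strict game in that copy, for otherwise $\sigma$ would have won there and {\sc (s-2)} would hold. She claims the bloc prescribed by $\sigma$.

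(ii) After any other move, she first declares spoiled each intact copy in which Avoider has just touched a new bloc. If there is now no spare bloc, she {\em sacrifices} one further intact copy by declaring it spoiled. She then claims a spare bloc.

\begin{claim}\label{cl:spoiled}
During the first phase, these rules call for at most $4k$ copies to be spoiled.
\end{claim}
\begin{proof}
Consider her $s$-th turn in the phase, and let $g_i$ be the increase in $W$ caused by Avoider's $i$-th move. Since {\sc (s-1)} fails,
\[
\theta\ \geq\ W\ =\ \theta-2+\sum_{i=1}^s g_i-(s-1).
\]
Regular moves have $g_i=1$, and therefore
\begin{equation}\label{eq:surplus}
\sum_{i\text{ irregular}}(g_i-1)\ \leq\ 1.
\end{equation}
At most $k-1$ moves meet the bonus, and each contributes at least $-1$ to this sum. Any other irregular move contains two vertices of live blocs, or a vertex of a live bloc of weight at least $2$. It thus contributes at least $1$, and there are at most $k$ such moves. So the number $I$ of irregular moves is at most $2k-1$.

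The $i$-th move touches at most $g_i$ new blocs. By (\ref{eq:surplus}), the irregular moves touch at most $I+1\leq 2k$ new blocs in all. This bounds the number of copies that are spoiled other than by sacrifice.

Just after a turn at which she makes a sacrifice, the number of spare blocs is even. This remains so, with no need for another sacrifice, as long as Avoider's moves are regular. Indeed, a round played in an intact copy does not affect the spare blocs, and if he touches a spare bloc then another is left for her. So every sacrifice after the first requires a new irregular move, and there are at most $I+1\leq2k$ sacrifices.
\end{proof}

Since $M=4k+1$, every sacrifice that the rules call for can be made, and an intact copy remains after each of her moves. That copy contains an untouched bloc, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A game on $N$ vertices lasts at most $N$ moves, each described by $N$ bits. Its tree can therefore be searched in polynomial space. When Avoider starts, hardness follows from Lemmas~\ref{lem:odd}, \ref{lem:avoider} and~\ref{lem:enforcer}.

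When Enforcer starts, add an isolated vertex $u$ to $\mathcal{H}$. The opening $\{u\}$ leads to the game on $\mathcal{H}$ with Avoider moving first. Every other opening makes $\Pi<\theta$, and so loses by Lemma~\ref{lem:boxes}(a). Hence the winner is the same as before.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:bounded}}

\begin{restated}{thm:fpt}
There is a computable function $f$ such that the winner of the monotone Avoider-Enforcer game on a hypergraph $(V,\mathcal{E})$ of rank at most $r$ can be decided in time $f(r)\cdot(|V|+|\mathcal{E}|)^{O(1)}$, whichever player starts. The exponent does not depend on $r$.
\end{restated}

Let $\mathcal{H}=(V,\mathcal{E})$, where we may assume that $\mathcal{E}\neq\emptyset$. All games below are monotone. For an integer $m\geq1$, define
\[
t(m)=2^r(rm+m+2)\qquad\text{and}\qquad L(m)=rm\,(t(m)+1).
\]
The first lemma uses the branching argument behind the sunflower lemma of Erd\H{o}s and Rado (1960). The additional requirement is that the sunflowers must be large compared with the number of cores.

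\begin{lemma}\label{lem:cores}
There is a computable function $h$ such that, in time $h(r)\cdot(|V|+|\mathcal{E}|)^{O(1)}$, one can find a family $\mathcal{U}$ of $m\leq h(r)$ subsets of $V$, each of size at most $r$, with the following properties. Write $K$ for their union.
\begin{enumerate}
\item[{\sc (c-1)}] Every edge contains a member of $\mathcal{U}$.
\item[{\sc (c-2)}] Each $U\in\mathcal{U}\setminus\mathcal{E}$ comes with $t(m)$ nonempty sets $Q$, its chosen petals, such that $U\cup Q\in\mathcal{E}$. All the chosen petals, over all $U$, are disjoint from each other and from $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\mathcal{U}=\{\emptyset\}$, and repeat the following step. For each $U\in\mathcal{U}\setminus\mathcal{E}$, greedily find a sunflower with core $U$ that is maximal under inclusion. If each of them has at least $L(|\mathcal{U}|)$ petals, stop. Otherwise take a set $U$ whose sunflower has fewer, let $X$ be the union of its petals, and replace $U$ by the sets $U\cup\{x\}$ with $x\in X$.

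By maximality, every edge that contains $U$ meets $X$. So {\sc (c-1)} is preserved. Each new set lies in an edge, and so has at most $r$ vertices.

To bound the number of steps, let $n_j$ be the number of members of $\mathcal{U}$ of size $j$. A step lowers some $n_j$ by one, raises $n_{j+1}$ by at most $rL(n_0+\dots+n_r)$ if $j<r$, and changes nothing else. Consider the tree of all sequences of nonnegative integer vectors that start at $(1,0,\dots,0)$ and obey this rule. It depends only on $r$, and it is finitely branching. It has no infinite path, because the vectors decrease lexicographically. By K\H{o}nig's lemma it is finite, and it can be computed from $r$ by exhaustive search. Hence the number of steps and the size of $\mathcal{U}$ are bounded by a computable function of $r$.

When the process stops, put $m=|\mathcal{U}|$, and choose petals for the sets $U\in\mathcal{U}\setminus\mathcal{E}$ in turn. Of the $L(m)$ disjoint petals available for $U$, at most $rm$ meet $K$, and at most $r(m-1)t(m)$ meet a petal chosen earlier. At least $t(m)$ remain, which gives {\sc (c-2)}.
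\end{proof}

Fix such a family, and let $P$ be the union of the chosen petals. Both $|K|$ and $|P|$ are bounded by computable functions of $r$.

\begin{lemma}\label{lem:forcing}
Let $B\subseteq V$ with $B\not\subseteq K$. Suppose that, in the game on $\mathcal{H}[B]$ with Avoider moving first, Enforcer wins after every opening that contains $B\setminus K$. Let $B'\subseteq V$ satisfy $B'\cap K=B\cap K$ and $P\subseteq B'$. Then Enforcer wins $\mathcal{H}[B']$ moving second.
\end{lemma}
\begin{proof}
Enforcer wins after the opening $B$, so $B$ contains an edge, and hence some $U\in\mathcal{U}$. Either $U$ is an edge inside $B\cap K$, or $U$ has chosen petals. In both cases $B'$ is nonempty, so Avoider has to make an opening in $\mathcal{H}[B']$.

Call $U\in\mathcal{U}\setminus\mathcal{E}$ {\em pending} until Avoider owns the whole of one of its chosen petals. Enforcer plays a first phase, in which she claims no vertex of $K$. It ends as soon as no set is pending after a move by Avoider.

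Give weight $2^{-j}$ to a live chosen petal with $j$ free vertices, and let $W_U$ be the total weight of the live chosen petals of $U$. Initially
\[
W_U\ \geq\ 2^{-r}\,t(m)\ =\ rm+m+2.
\]
At each of her turns in the phase, Enforcer selects a pending set $U$. If Avoider's last move met a live chosen petal of a set that is still pending, she selects such a set. Otherwise she selects any pending set, and we call the round {\em idle}. She claims the free vertices of a lightest live chosen petal of $U$. With them she claims all free vertices that lie neither in $K$ nor in a live chosen petal of a pending set.

In an idle round other than the first round of the game, Avoider must have claimed a vertex of $K$ or caused a set to stop being pending. So there are at most $rm+m+1$ idle rounds. In each of them $\lfloor W_U\rfloor$ falls by at most one.

Now consider a round that is not idle. Let $U$ be the selected set, and let $a$ be the value of $\lfloor W_U\rfloor$ before Avoider's move. After his move $W_U>a$. All the weights are powers of two that are less than $1$, so both $W_U$ and $a$ are integer multiples of the least of them. Removing a lightest petal therefore leaves $W_U\geq a$. The totals of the other pending sets do not fall in any round.

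It follows that $W_U\geq1$ as long as $U$ is pending. Thus Enforcer can always make her move, and she always leaves a free vertex. As the game is finite, the phase ends, and it does so just after a move by Avoider.

Let $S$ be the set of vertices of $K$ that he owns at that moment. The free vertices of $K$ are those of $(B\cap K)\setminus S$. These are exactly the free vertices of $\mathcal{H}[B]$ after the opening $S\cup(B\setminus K)$, and by assumption Enforcer has a winning strategy from that position. She follows it, adding all the free vertices outside $K$ to her first move. (If no vertex of $K$ is free, she plays arbitrarily.)

Let $S^*$ be the set of vertices of $K$ that Avoider owns at the end. Since her strategy is winning, $S^*\cup(B\setminus K)$ contains an edge. By {\sc (c-1)} that edge contains some $U\in\mathcal{U}$, and as $U\subseteq K$ we have $U\subseteq S^*$. Either $U$ is itself an edge, or Avoider claimed one of its chosen petals in the first phase. In both cases he owns an edge of $\mathcal{H}[B']$.
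\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Compute $K$ and $P$ by Lemma~\ref{lem:cores}. If $V=K\cup P$, solve the game by exhaustive search. So assume that $K\cup P$ is a proper subset of $V$.

Suppose that Avoider starts. By Lemma~\ref{lem:forcing}, with $B=B'=V$, Enforcer wins if and only if she wins after every opening that contains $V\setminus K$. There are $2^{|K|}$ such openings. Each leaves at most $|K|$ free vertices, so each can be evaluated by exhaustive search.

Suppose that Enforcer starts. She wins if and only if she can leave a proper subset $B$ of $V$ such that she wins $\mathcal{H}[B]$ moving second. If such a set $B$ is not contained in $K$, then Lemma~\ref{lem:forcing} shows that $B'=(B\cap K)\cup P$ has the same property. It is therefore enough to test the subsets of $K\cup P$, all of which are proper subsets of $V$, and each can be tested by exhaustive search.

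In every case the number of positions examined is bounded by a computable function of $r$, and each final position is evaluated by scanning the list of edges.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Erd\H{o}s, P. and R. Rado (1960). Intersection theorems for systems of sets. {\em Journal of the London Mathematical Society} 35: 85--90.
\item Erd\H{o}s, P. and J. L. Selfridge (1973). On a combinatorial game. {\em Journal of Combinatorial Theory, Series A} 14: 298--301.
\item Felsenthal, D. S. and M. Machover (1998). {\em The Measurement of Voting Power}. Edward Elgar.
\item Ferber, A., M. Krivelevich and A. Naor (2013). Avoider-Enforcer games played on edge disjoint hypergraphs. {\em Discrete Mathematics} 313. arXiv:1208.5878.
\item Galliot, F., V. Gledel and A. Parreau (2025). The Avoider-Enforcer game on hypergraphs of rank 3. arXiv:2503.21672.
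\item Gledel, V. and N. Oijid (2023). Avoidance games are PSPACE-complete. In {\em Proceedings of the 40th International Symposium on Theoretical Aspects of Computer Science (STACS)}.
\item Hefetz, D., M. Krivelevich, M. Stojakovi\'c and T. Szab\'o (2010). Avoider-Enforcer: the rules of the game. {\em Journal of Combinatorial Theory, Series A} 117: 152--163.
\item Hefetz, D., M. Krivelevich and T. Szab\'o (2007). Avoider-Enforcer games. {\em Journal of Combinatorial Theory, Series A} 114: 840--853.
\item Lu, X. (1991). A matching game. {\em Discrete Mathematics} 94: 199--207.
\item Miltzow, T. and M. Stojakovi\'c (2022). Avoider-Enforcer game is NP-hard. arXiv:2208.06687.
\item Schaefer, T. J. (1978). On the complexity of some two-person perfect-information games. {\em Journal of Computer and System Sciences} 16: 185--225.
\end{list}

\end{document}
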